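\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{On the Necessity of Algebraic Structure\\ in Multi-Terminal Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two transmitters, joined by a cooperation link, describe correlated sources to a receiver that computes a function of them. K\"orner and Marton found that for the sum of two symmetric bits the cut-set bound is met without cooperation: each transmitter needs only the rate it would need if the receiver knew the other source. This paper proves that the phenomenon requires algebraic structure, whatever code is used, and even if cooperation of vanishing rate is allowed.

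For positive sources, and for every function that is conditionally invertible or determines the likelihood ratio, the bound can be met only if the sources are independent modulo the symmetry group of the problem. The K\"orner--Marton theorem extends to a Latin square, for all positive noise distributions, if and only if the square is the table of a product of groups of prime order. For sums modulo a prime power we determine exactly which positive noise distributions meet the bound. Commutativity is necessary when the noise is weak, but not in general: algebraic-geometry codes meet the bound for certain sources on Heisenberg groups.
\end{abstract}

\section{Introduction}

The cost of computing a function of two separately observed sources $X$ and $Y$ is understood when the receiver has one of them. Orlitsky and Roche \cite{OR} expressed it as a conditional graph entropy. For a positive distribution and a function with distinct rows and distinct columns, it equals $H(X|Y)$ for one transmitter and $H(Y|X)$ for the other. When the receiver has neither source, these two numbers form the cut-set bound. They need not be achievable together. For the identity function, the sum rate of Slepian and Wolf \cite{SW} exceeds their total by $I(X;Y)$.

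K\"orner and Marton \cite{KM} found a case with no such loss. If $X$ is a uniform bit and $Y=X+Z$ with $Z$ independent of $X$, a common linear code lets the receiver compute $Z$ at rate $H(Z)$ per transmitter. The scheme extends to finite fields \cite{HK} and combines with quantization \cite{AH}. Versions over rings and groups were developed by Krithivasan and Pradhan \cite{KP}, Huang and Skoglund \cite{HS}, and Heidari, Shirani, and Pradhan \cite{HSP}. Already for the sum modulo four, their rates can exceed $H(Z)$. Group codes are known to incur such losses \cite{CF}. This leaves open whether some other code avoids them, and indeed whether a group is needed at all.

Converse results for arbitrary codes have mostly addressed the opposite extreme, where random binning is optimal. Examples are the work of Gel'fand and Pinsker \cite{GP}, the dichotomy of Han and Kobayashi \cite{HK}, and, for the binary sum, the work of Nair and Wang \cite{NW} (see Tsujino and Watanabe \cite{TW} for the achievability side). Two results are closer in spirit to ours. Mat\'u\v{s} \cite{Matus} derived groups from exact entropy relations among finitely many variables. Sun \cite{Sun} showed that, in a family of linear computation problems with uniform data, an arithmetic condition decides whether the cut-set bound is tight. To our knowledge, no converse for arbitrary codes has distinguished the K\"orner--Marton problem over a field from the same problem over any other group or Latin square.

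We work in the network of Sefidgaran and Tchamkerten \cite{ST}, in which transmitter-$X$ may first send a private message to transmitter-$Y$. We ask when the cut-set bound can be met as the rate of this message tends to zero, and obtain the following answers.
\begin{itemize}
\item For two broad classes of functions and positive sources, the bound can be met only if all the dependence between $X$ and $Y$ is accounted for by a group of symmetries (Theorem~\ref{th:sym}).
\item For sums modulo a prime power, with uniform $X$ and independent noise, it is met exactly when group codes meet it (Theorem~\ref{th:mod}).
\item For a nonabelian group it is never met when the noise is weak (Theorem~\ref{th:nonab}).
\item Among all Latin squares, the K\"orner--Marton theorem holds precisely for products of groups of prime order (Theorem~\ref{th:dich}).
\item For some nonabelian groups and stronger noise it is met, which gives the whole rate region (Theorem~\ref{th:heis}).
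\end{itemize}

The converses run a single code on many overlapping instances of the source. These are built by conditional resampling, as in the work of Zhang and Yeung \cite{ZY}. The results do not give the rate region when the bound fails, and Theorem~\ref{th:sym} remains open outside its two classes.

Section~\ref{sec:prob} sets up the problem, Section~\ref{sec:res} states the results, and Section~\ref{sec:ana} proves them. Three auxiliary lemmas are proved in the Appendix.

\section{Problem Statement and Preliminaries}\label{sec:prob}

Let $(X_i,Y_i)$, $1\le i\le n$, be independent samples of a pair $(X,Y)$ with law $p$ on a finite set $\cX\times\cY$, and let $f$ be a function on this set. Boldface denotes sequences of length $n$, and $\bF=(f(X_i,Y_i))_{i\le n}$. The restriction of $\bX$ to an index set $S$ is $\bX_S$. Logarithms are to base two.

Throughout, $p(x,y)>0$ for all $(x,y)$, and the table of $f$ has distinct rows and distinct columns. The \emph{likelihood ratio} is
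$$\ell(x,y)=\frac{p(x,y)}{p(x)p(y)}.$$
We call $f$ \emph{conditionally invertible} if it is injective in each argument when the other is fixed. Group operations and sums of integers are examples.

\begin{definition}[Code]
An $(n,R_0,R_X,R_Y)$ code consists of encoders producing messages
$$C=\varphi_0(\bX),\qquad A=\varphi_X(\bX),\qquad B=\varphi_Y(C,\bY),$$
with at most $2^{nR_0}$, $2^{nR_X}$, and $2^{nR_Y}$ values respectively, and of a decoder $\psi$. Its error probability is $P(\psi(A,B)\ne\bF)$.
\end{definition}

\begin{definition}[Rate Region and Cut-Set Point]
The rate region $\cR$ is the closure of the set of triples $(R_0,R_X,R_Y)$ for which the error probability can be made to vanish as $n\to\infty$. The \emph{cut-set point} is the triple $(0,H(X|Y),H(Y|X))$.
\end{definition}

Since $\cR$ is closed, excluding the cut-set point also excludes codes whose cooperation rate is positive but tends to zero.

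\begin{definition}[Symmetry Group]
The symmetry group $\Gamma$ consists of the pairs $(\sigma,\tau)$ of permutations of $\cX$ and $\cY$ such that
$$f(\sigma x,\tau y)=f(x,y)\quad\text{and}\quad p(\sigma x,\tau y)=p(x,y)\quad\text{for all }x,y.$$
The $\Gamma$-orbits of $X$ and $Y$ are denoted by $\bar X$ and $\bar Y$.
\end{definition}

\begin{definition}[Latin and Group Sources]
A function $f$ is a \emph{Latin square} if $|\cX|=|\cY|$ and each value of $f$ occurs exactly once in each row and each column. Given a positive law $\nu$ on these values, the \emph{Latin source} is $p(x,y)=\nu(f(x,y))/|\cX|$. Then $X$ and $Y$ are uniform, the noise $Z=f(X,Y)$ has law $\nu$ and is independent of each of them, and $H(X|Y)=H(Y|X)=H(Z)$. A \emph{group source} is the case $f(x,y)=x^{-1}y$ on a finite group $G$.
\end{definition}

\section{Results}\label{sec:res}

\subsection{General Functions}

The first theorem assumes no algebraic structure on the alphabets or the code.

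\begin{theorem}[Symmetry Is Necessary]\label{th:sym}
Suppose that
\begin{itemize}
\item[i.] $\ell(x,y)$ is a function of $f(x,y)$, or
\item[ii.] $f$ is conditionally invertible.
\end{itemize}
If the cut-set point belongs to $\cR$, then $\bar X$ and $\bar Y$ are independent. If in addition the matrix $p$ is square and nonsingular, then $\Gamma$ is transitive on $\cX$ and on $\cY$.
\end{theorem}

In particular, a problem of this kind with no symmetry meets the cut-set bound only when $X$ and $Y$ are independent. For nonsingular sources on alphabets of prime size, the K\"orner--Marton construction is the only possibility.

\begin{corollary}[Prime Alphabets]\label{cor:prime}
Assume i.\ or ii., let $|\cX|=|\cY|=r$ be prime, and let $p$ be nonsingular. The cut-set point belongs to $\cR$ if and only if both alphabets can be identified with $\mathbb Z_r$ so that $p$ and $f$ depend only on $y-x$.
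\end{corollary}

\begin{example}
Consider the Latin square
$$\begin{pmatrix}0&1&2&3&4\\1&0&3&4&2\\2&3&4&0&1\\3&4&1&2&0\\4&2&0&1&3\end{pmatrix}$$
with $\nu(0)>1/2$, which makes $p$ nonsingular. The square has a $2\times2$ Latin subsquare, so it is not a relabeling of the table of $\mathbb Z_5$. The cut-set point is therefore not in $\cR$. For $\mathbb Z_5$ with the same $\nu$ it is, although all joint entropies of $(X,Y,Z)$ agree in the two problems.
\end{example}

\subsection{Latin Squares and Groups}

For a Latin source, $H(\bF|\bX)=H(\bF|\bY)=nH(Z)$. By Fano's inequality, every point of $\cR$ satisfies
\begin{equation}\label{eq:cut}
R_0+R_X\ge H(Z),\qquad R_Y\ge H(Z).
\end{equation}
The triple $(H(Z),0,H(Z))$ is always in $\cR$, since transmitter-$Y$ can decode $\bX$ and describe $\bF$. This is the cascade case of \cite{ST}. By time sharing, $\cR$ equals the region \eqref{eq:cut} if and only if it contains the cut-set point. Otherwise, meeting both constraints with equality takes a cooperation rate bounded away from zero.

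\begin{theorem}[Sums Modulo a Prime Power]\label{th:mod}
For a group source on $\mathbb Z_{r^k}$ with $r$ prime, $\cR$ is the region \eqref{eq:cut} if and only if
\begin{equation}\label{eq:mod}
H(Z\,|\,Z\bmod r^j)\le\frac{k-j}{k}\,H(Z),\qquad 1\le j<k.
\end{equation}
\end{theorem}

Sufficiency comes from the group codes of \cite{KP}. The new part is that no other code enlarges this set of sources.

\begin{example}
Modulo four, the condition reads $H(Z|Z\bmod2)\le H(Z\bmod 2)$. It fails for $\nu=(3/8,1/8,3/8,1/8)$, where the two sides are $1$ and about $0.811$.
\end{example}

Let $c(G)$ be the fraction of pairs in $G\times G$ that commute.

\begin{theorem}[Nonabelian Groups]\label{th:nonab}
If $\cR$ is the region \eqref{eq:cut} for a group source on $G$, then
$$H(Z)\ge\frac14\log\frac1{c(G)}.$$
\end{theorem}

Han and Kobayashi \cite{HK} classified the functions for which computing is always as costly as sending both sources. The next theorem is a counterpart, for Latin squares, at the other end of the scale.

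\begin{theorem}[Converse to the K\"orner--Marton Theorem]\label{th:dich}
For a Latin square $f$, the following are equivalent.
\begin{itemize}
\item[a.] For every positive $\nu$, the rate region is \eqref{eq:cut}.
\item[b.] Up to a relabeling of rows, columns, and values, $f(x,y)=y-x$ in a direct product of groups of prime order.
\end{itemize}
\end{theorem}

For an individual source, however, the group need not be commutative. The Heisenberg group over $\mathbb F_q$ is $\mathbb F_q^3$ with the product
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').$$
For noise $Z=(Z_1,Z_2,Z_3)$, put $\rho_j=1-H(Z_j|Z_1,\dots,Z_{j-1})/\log q$.

\begin{theorem}[Heisenberg Groups]\label{th:heis}
Let $q$ be an even power of a prime. If $\rho_1,\rho_2>0$ and
$$\rho_1+\rho_2+\frac1{\sqrt q-1}<\rho_3<1-\frac1{\sqrt q-1},$$
then the rate region of the group source is \eqref{eq:cut}.
\end{theorem}

\begin{example}
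Take $q=49$ and $(\rho_1,\rho_2,\rho_3)=(1/4,1/4,3/4)$. The minimum sum rate without cooperation is $3.5\log q$, against $4.75\log q$ for Slepian--Wolf coding.
\end{example}

\section{Analysis}\label{sec:ana}

If the cut-set point is in $\cR$, Fano's inequality gives a sequence of codes with $n\to\infty$ and
\begin{equation}\label{eq:opt}
\begin{aligned}
H(A)&\le nH(X|Y)+o(n),&\qquad H(C)&=o(n),\\
H(B)&\le nH(Y|X)+o(n),& H(\bF|A,B)&=o(n).
\end{aligned}
\end{equation}
The converses use only these four properties. We write $u\lesssim v$ for $u\le v+o(n)$ and $u\approx v$ for $|u-v|=o(n)$. A \emph{copy of $U$ given $V$} has the same conditional law as $U$ given $V$ and, given $V$, is independent of all variables introduced before it.

We begin with a stable form of the Orlitsky--Roche bound. The auxiliary variable is the usual one for two-round communication \cite{OR,ST}.

\begin{lemma}\label{lem:or}
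For every $\varepsilon>0$ there is $\kappa=\kappa(p,f,\varepsilon)$ with the following property. For every $n$ and every finite-valued $V$ whose conditional law has the form $P(v|\bx,\by)=\alpha(v,\bx)\beta(v,\by)$,
$$H(\bY|\bX,V)\le\varepsilon n+\kappa\big[H(\bF|\bX,V)+I(\bX;V|\bY)\big].$$
The same holds with $X$ and $Y$ exchanged.
\end{lemma}

\begin{IEEEproof}
Let $U_i=(V,Y_1^{i-1},X_{i+1}^n)$. By the product form, $X_1^{i-1}$ and $Y_i^n$ are independent given $(U_i,X_i)$, and $X_1^i$ and $Y_{i+1}^n$ are independent given $(U_i,Y_i)$. The chain rule then gives
\begin{align*}
H(\bY|\bX,V)&=\sum_iH(Y_i|X_i,U_i),\\
H(\bF|\bX,V)&\ge\sum_iH(F_i|X_i,U_i),\\
I(\bX;V|\bY)&=\sum_iI(X_i;U_i|Y_i).
\end{align*}
For a law $\pi$ on $\cX\times\cY$, set
$$J(\pi)=H_\pi(f(X,Y)|X)+\sum_{x,y}\pi(x,y)\log\frac{\pi(x|y)}{p(x|y)}.$$
This function is continuous and nonnegative. If it vanishes, then $\pi(x,y)=\pi(y)p(x|y)$, and all $y$ with $\pi(y)>0$ have the same column of $f$. There is then only one such $y$, so $H_\pi(Y|X)=0$. By compactness, there is $\kappa$ such that $H_\pi(Y|X)\le\varepsilon+\kappa J(\pi)$ for all $\pi$. Apply this to the law of $(X_i,Y_i)$ given $U_i$, average, and sum over $i$.
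\end{IEEEproof}

\begin{lemma}\label{lem:basic}
Under \eqref{eq:opt}, each of the following is $o(n)$:
$$H(\bX|A,\bY),\quad H(\bY|B,\bX),\quad I(A;\bY),\quad I(B;\bX),\quad I(\bX;B,C,\bF|A),\quad I(\bY;A,C,\bF|B).$$
\end{lemma}

\begin{IEEEproof}
Lemma~\ref{lem:or} with $V=(B,C)$ gives $H(\bY|B,\bX)\approx0$, because $I(\bX;V|\bY)\le H(C)$. Hence $H(B|\bX)\approx nH(Y|X)\gtrsim H(B)$, that is, $I(B;\bX)\approx0$. The exchanged form with $V=(A,C)$ likewise gives $H(\bX|A,\bY)\approx0$ and $I(A;\bY)\approx0$. The last two claims follow from $H(C,\bF|A,B)\approx0$ together with
$$I(\bX;B|A)\le I(\bX;B),\qquad I(\bY;A|B)\le I(\bY,C;A)\le I(\bY;A)+H(C).$$
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:sym}]
We first treat case i. The plan is to give the receiver extra messages that say almost nothing about $\bY$ beyond $B$, yet let it read a large random submatrix of $f$ containing the column $Y_i$. Such a submatrix identifies the orbit of $Y_i$, so $B$ must already determine that orbit.

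\emph{Construction.} Fix $0<\theta<\min\ell$. Given $(\bX,\bY)$, put each index $i$ in a random set $S$ independently with probability $\theta/\ell(X_i,Y_i)$. Unconditionally, $S$ contains each index independently with probability $\theta$. Given $S$, the source pairs are independent, with law $p(x)p(y)$ on $S$ and law
$$p'(x,y)=\frac{p(x,y)-\theta p(x)p(y)}{1-\theta}$$
off $S$. The law $p'$ is positive and has the same marginals as $p$. Thus $S$ is independent of $\bY$, and $W=(S,\bY_{S^c})$ satisfies the Markov chain $\bX-W-\bY$. Hypothesis i.\ gives $S-\bF-(\bX,\bY)$, so Lemma~\ref{lem:basic} yields
\begin{equation}\label{eq:trans}
I(\bX;B,C,\bF,S|A)\approx0,\qquad I(\bY;A,C,\bF,S|B)\approx0.
\end{equation}

Fix integers $t\ge m\ge2$ and $\varepsilon>0$. Put $\bX^0=\bX$ and $\bY^1=\bY$. Let $\bX^1,\dots,\bX^t$ be copies of $\bX$, and $\bY^2,\dots,\bY^m$ copies of $\bY$, all given $(W,C)$. These sequences, including $\bX$ and $\bY$, are mutually independent given $(W,C)$. Every $(\bX^j,\bY^k,S,C)$ has the law of $(\bX,\bY,S,C)$. Define
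$$A^j=\varphi_X(\bX^j),\qquad B^k=\varphi_Y(C,\bY^k),\qquad E^j=f(\bX^j,\bY)_{S^c},$$
and put $T^j=(A^j,E^j)$ and $N=(S,C,T^1,\dots,T^t)$. Note that $T^j$ is a function of $(\bX^j,W)$.

\emph{Step 1: $N$ adds nothing to $B$.} The $T^j$ are independent given $(\bY,S,C)$. Therefore, by \eqref{eq:trans},
\begin{equation}\label{eq:s1}
I(\bY;N|B)\le I(\bY;S,C|B)+t\,I(\bY;T^0|B,S,C)\approx0.
\end{equation}

\emph{Step 2: $N$ and $\bX$ nearly determine $W$.} The quantity
$$I(T^0;W|S,C,T^1,\dots,T^s)=H(T^0|S,C,T^1,\dots,T^s)-H(T^0|W,C)$$
is nonincreasing in $s$. By exchangeability, its values for $s=0,\dots,t$ sum to $I(T^0,\dots,T^t;W|S,C)\le n\log|\cY|$. Hence
\begin{equation}\label{eq:df}
I(T^0;W|N)\le\eta n,\qquad \eta=\frac{\log|\cY|}{t+1}.
\end{equation}
Also, $H(E^0|A,W)\le H(\bX|A,W)=H(\bX|A,W,\bY)\approx0$. With \eqref{eq:df} this gives
$$H(E^0|\bX,N)\le H(E^0|A,N)\lesssim\eta n.$$
For each value of $S$, apply Lemma~\ref{lem:or} to the source $p'$ on $S^c$, with $V=(N,\bX_S)$. The product form holds because $C$ is a function of $\bX$ and $T^1,\dots,T^t$ are drawn from $(W,C)$. For the same reason, $I(\bX_{S^c};V|W)\le H(C)$. Averaging over $S$ gives
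\begin{equation}\label{eq:s2}
H(W|\bX,N)\lesssim(\varepsilon+\kappa\eta)n,
\end{equation}
where $\kappa=\kappa(p',f,\varepsilon)$ does not depend on $t$ or $m$.

\emph{Step 3: the other messages $B^k$ add almost nothing.} Write
$$H(B|N)=H(B|\bX,N)+I(B;A|N)+I(B;\bX|A,N).$$
The first term is at most $H(W|\bX,N)+H(\bY|W)$. The second is at most $I(W;A|N)\le\eta n$, since $A$ and $B$ are independent given $(W,N)$. The third is at most
\begin{align*}
I(B,N;\bX|A)&\le I(B,S,C;\bX|A)+I(N;\bX,\bY|B,S,C)\\
&=I(B,S,C;\bX|A)+I(N;\bY|B,S,C)\approx0,
\end{align*}
by \eqref{eq:trans} and \eqref{eq:s1}. Using \eqref{eq:s2},
$$H(B|N)\lesssim H(\bY|W)+\gamma n,\qquad\gamma=\varepsilon+(\kappa+1)\eta.$$
On the other hand, $H(\bY|W,C)=H(\bY|W)$ and $H(\bY|B,W,C)=H(\bY|B,W,C,\bX)\approx0$. It follows that $H(B|W,C)\approx H(\bY|W)$.

Let $M=(N,B^2,\dots,B^m)$. Since $B$ is a function of $(\bY,N)$,
\begin{align}
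I(\bY;M|B)&\le I(\bY;N|B)+I(\bY;B^2,\dots,B^m|N)\nonumber\\
&\lesssim(m-1)\big[H(B|N)-H(B|W,C)\big]\lesssim m\gamma n.\label{eq:s3}
\end{align}

\emph{Step 4: reading the orbits.} Let $\Phi_i=(f(X_i^j,Y_i^k))_{1\le j,k\le m}$. The pair $(B,M)$ contains the messages of all $m^2$ pairs $(\bX^j,\bY^k)$, so
$$H(\Phi_1,\dots,\Phi_n|B,M)\le m^2H(\bF|A,B)\approx0.$$
Had the $\bX^j$ been drawn given $W$ alone, the array $(S,\bX^1,\dots,\bX^m,\bY^1,\dots,\bY^m)$ would be memoryless, with $2m$ independent symbols at each $i\in S$. The divergence of the actual law from that law is
$$\sum_{j=1}^mH(\bX^j|W)-H(\bX^1,\dots,\bX^m|W)\le mH(C)\approx0.$$
Divergence from a product law is superadditive. By Pinsker's inequality, the single-letter marginals of the two laws are thus within $o(1)$ of each other on average over $i$. Let $\bO=(\bar Y_1,\dots,\bar Y_n)$. Lemma~\ref{lem:sample} in the Appendix and the continuity of entropy give
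$$H(\bO_S|B,M)\lesssim\theta\sum_iH(O_i|\Phi_i,\,i\in S)\lesssim\theta\delta_mn,$$
where $\delta_m\to0$ as $m\to\infty$. Since $I(S;\bO,B)\le H(C)$, Lemma~\ref{lem:shearer} and \eqref{eq:s3} give
$$\theta H(\bO|B)\lesssim H(\bO_S|B,S)\le H(\bO_S|B,M)+I(\bY;M|B)\lesssim(\theta\delta_m+m\gamma)n.$$
Choose $m$ large, then $\varepsilon$ small, then $t$ large. This shows that $H(\bO|B)\approx0$. Hence
$$nI(X;\bar Y)\le I(\bX;B)+H(\bO|B)\approx0,$$
so $\bar Y$ is independent of $X$, and in particular of $\bar X$.

By invariance, the law of $\bar X$ given $Y=y$ depends only on the orbit of $y$. Thus $\bar X$ is also independent of $Y$. The centered indicator of any orbit is then a null vector of $p$ or of its transpose. If $p$ is nonsingular, each alphabet is therefore a single orbit.

\emph{Case ii.} We show that $H(\mathbf L|A,B)\approx0$, where $L_i=\ell(X_i,Y_i)$. Then \eqref{eq:opt} holds for the function $(f,\ell)$. This function satisfies i.\ and has the same symmetry group, so the theorem follows.

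Let $(\bX',\bY')$ be a copy of $(\bX,\bY)$ given $D=(A,B,C,\bF)$. By Lemma~\ref{lem:basic},
\begin{align*}
I(\bX';\bY|\bX)&\le H(\bX|A)-H(\bX|D)\approx0,\\
I(\bY';\bX|\bY)&\le H(\bY|B)+H(C)-H(\bY|D)\approx0.
\end{align*}
For a uniform index $Q$, the left sides are at least $nI(X'_Q;Y_Q|X_Q)$ and $nI(Y'_Q;X_Q|Y_Q)$, because the source is memoryless. Consider any limit law $(X,Y,X',Y')$ of $(X_Q,Y_Q,X'_Q,Y'_Q)$. It is symmetric in the two pairs, and it satisfies $X'-X-Y$, $Y'-Y-X$, and $f(X,Y)=f(X',Y')$.

Fix $(x,x')$ of positive probability. Given this pair, $Y$ has law $p(\cdot|x)$ and $Y'$ has law $p(\cdot|x')$. Conditional invertibility forces $Y'=\tau Y$ for a permutation $\tau$, so $p(\tau y|x')=p(y|x)$ for all $y$. Exchanging the roles of the two alphabets shows that $p(X'|Y')=p(X|Y)$ almost surely. Dividing the two identities gives
$$\frac{p(\tau y)}{p(y)}=\frac{p(x')}{p(x)}\quad\text{for all }y.$$
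Since $\tau$ is a permutation, this ratio is one. Thus $\ell(X,Y)=\ell(X',Y')$ almost surely, and $P(L_Q\ne L'_Q)\to0$. Fano's inequality gives $H(\mathbf L|D)\le H(\mathbf L|\mathbf L')\approx0$, and $H(D|A,B)\approx0$ completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:prime}]
By Theorem~\ref{th:sym}, $\Gamma$ is transitive, so it contains an element $(\sigma,\tau)$ of order $r$. Since $f$ has distinct rows and distinct columns, neither $\sigma$ nor $\tau$ is the identity. Both are therefore $r$-cycles, and we label the alphabets along them. Conversely, K\"orner--Marton coding delivers $Y-X$ at rate $H(Y-X)=H(X|Y)=H(Y|X)$ per transmitter.
\end{IEEEproof}

We turn to group sources. We use the entropy inequalities of Ruzsa and of Kaimanovich and Vershik \cite{KV,Tao}. For group-valued variables,
\begin{align}
H(uw)+H(v)&\le H(uv)+H(v^{-1}w)&&\text{if $v$ is independent of $(u,w)$,}\label{eq:ruzsa}\\
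H(uvw)+H(v)&\le H(uv)+H(vw)&&\text{if $u,v,w$ are independent.}\label{eq:kv}
\end{align}
Neither needs commutativity. The first follows from $H(uv,v^{-1}w)=H(uw)+H(uv|uw)\ge H(uw)+H(v)$. The second is the data processing inequality $I(u;uvw)\le I(u;uv)$.

Put $h=n(\log|G|-H(Z))$. The next lemma says that the cells of $\varphi_X$, slightly refined, have the entropies of cosets of a subgroup of $G^n$.

\begin{lemma}\label{lem:coset}
For a group source satisfying \eqref{eq:opt}, there are variables $\bU$ and $\Sigma$ such that $\bU$ is uniform on $G^n$, $\varphi_X(\bU)$ is a function of $\Sigma$, and
$$H(\bU|\Sigma)\approx H(\bX|A)\approx h,\qquad H(\bU^{-1}\bU'|\Sigma)\lesssim h,\qquad H(\bU'\bU^{-1}|\Sigma)\lesssim h,$$
where $\bU'$ is a copy of $\bU$ given $\Sigma$.
\end{lemma}

\begin{IEEEproof}
Lemma~\ref{lem:basic} and \eqref{eq:opt} give $H(A)\approx nH(Z)$, so $H(\bX|A)\approx h$.

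Define a walk on $G^n$. A step from $\bx$ draws $\by$ from the law of $\bY$ given $\bX=\bx$, and then $\tilde\bx$ from the law of $\bX$ given $\bY=\by$ and $C=\varphi_0(\bx)$. If $\bx$ is uniform, the law of $(\bx,\by,\tilde\bx)$ is symmetric in $\bx$ and $\tilde\bx$. Both $(\bx,\by)$ and $(\tilde\bx,\by)$ then have the source law, and they share the messages $C$ and $B$.

Consider a walk $\bX_0,\bY_1,\bX_1,\dots,\bY_s,\bX_s$ with uniform start. Its \emph{record} $M$ consists of $C$, the messages of its $2s+1$ sequences, and the $2s$ quotients $\bX_{j-1}^{-1}\bY_j$ and $\bX_j^{-1}\bY_j$. Choose $t=t(n)\to\infty$ so slowly that $t$ times each $o(n)$ term in \eqref{eq:opt} is still $o(n)$. For $s\le2t$, the walk has entropy
$$H(\bX)+sH(\bY|\bX)+sH(\bX|\bY,C)\approx n\log|G|+2snH(Z),$$
while
$$H(M)\le H(C)+(s+1)H(A)+sH(B)+2sH(\bF|A,B)\lesssim(2s+1)nH(Z).$$
The walk and $(\bX_0,M)$ determine each other, so
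\begin{equation}\label{eq:w1}
H(\bX_0|M)\gtrsim h.
\end{equation}
A $t$-step walk has divergence $tI(\bX;C|\bY)\approx0$ from the memoryless walk in which $\tilde\bx$ is drawn given $\by$ alone. For the latter, $(\bX_0,\bX_t)$ has a product law $\pi_t^n$. Since $\nu$ is positive, $\pi_t$ tends to the uniform law on $G^2$. Thus $H(\bX_0,\bX_t)\gtrsim-n\log\max\pi_t\approx2n\log|G|$, and
\begin{equation}\label{eq:w2}
I(\bX_0;\bX_t)\approx0.
\end{equation}

Now run $2t$ steps from a uniform point $\Omega$. Let $\bU$ and $\bU^*$ be the positions at times $t$ and $2t$, let $M$ be the record of the last $t$ steps, and put $\Sigma=(\Omega,M)$. The Markov chain $\Omega-\bU-M$ gives
$$H(\bX|A)\ge H(\bU|\Sigma)\ge H(\bU|M)-I(\bU;\Omega)\gtrsim h.$$
This proves the first claim.

For the second claim, let $(\bU_2,M_2)$ come from another such walk started at $\Omega$, independent of everything else given $\Omega$. By reversibility, the two initial halves form a $2t$-step walk from $\bU$ to $\bU_2$. Its record determines $\bU^{-1}\bU_2$ and the messages $A_1=\varphi_X(\bU)$ and $A_2=\varphi_X(\bU_2)$. By \eqref{eq:w1},
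$$H(\bU^{-1}\bU_2|\Sigma,M_2)\le H(\bU,\bU_2|A_1,A_2)-H(\bU|A_1,A_2,\bU^{-1}\bU_2)\lesssim2h-h.$$
Given $(\Sigma,M_2)$, the variables $\bU,\bU',\bU_2$ are independent. So \eqref{eq:ruzsa} gives
$$H(\bU^{-1}\bU'|\Sigma)\le2H(\bU^{-1}\bU_2|\Sigma,M_2)-H(\bU_2|\Omega,M_2)\lesssim h.$$

For the third claim, let $\bK=\bU'\bU^{-1}$. The quotient $\bU^{-1}\bU^*$ is a function of $M$, and $(\bU',M)$ has the law of $(\bU,M)$. Hence $\bK\bU^*=\bU'(\bU^{-1}\bU^*)$ is uniform and has the same message as $\bU^*$. It follows that $H(\bK|\bU^*)\le H(\bX|A)\approx h$. Moreover, by \eqref{eq:w2},
$$I(\bK;\bU^*)\le I(\bU;\bU^*)+I(\bU';\bU^*|\bU)\lesssim H(\bU'|\bU)-H(\bU'|\bU,\Sigma)\le H(\bX|A)-H(\bU|\Sigma)\approx0.$$
Therefore $H(\bK)\lesssim h$.
\end{IEEEproof}

A subgroup contains the powers and commutators of its elements. The next lemma is the entropy form of this fact. Repeated variables are handled through \eqref{eq:ruzsa}, a device familiar from entropic sumset theory \cite{Tao,GGMT}.

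\begin{lemma}\label{lem:word}
Let $T$ be a finite-valued variable independent of $(\bU,\Sigma)$, and fix $s$. Let $\bU_1,\dots,\bU_{2s}$ each have the conditional law of $\bU$ given $(\Sigma,T)$, with arbitrary joint law, and put
$$\bg=\bU_1\bU_2^{-1}\cdots\bU_{2s-1}\bU_{2s}^{-1}.$$
If $\chi$ and $\chi'$ are homomorphisms on $G^n$ determined by $T$, and $\chi(\bg)$ is always the identity, then
$$H(\chi'(\bg)|\Sigma,T)\lesssim H(\chi'(\bU)|\chi(\bU),\Sigma,T).$$
\end{lemma}

\begin{IEEEproof}
All entropies in this proof are conditional on $(\Sigma,T)$, and $\bV,\bV',\bV_0,\bV_1,\bV_2$ are fresh copies of $\bU$ given $(\Sigma,T)$. For a $G^n$-valued variable $u$, set
$$\|u\|=H(\bV^{-1}u\bV')-H(\bU).$$
This depends only on the conditional law of $u$. By \eqref{eq:ruzsa}, with a fresh copy as the middle variable, $\|uw\|\le\|u\|+\|w\|$ for any joint law of $u$ and $w$. Two applications of \eqref{eq:kv} and Lemma~\ref{lem:coset} give
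$$H(\bV^{-1}\bV_1\bV_2^{-1}\bV')\le H(\bV^{-1}\bV_1)+H(\bV_1\bV_2^{-1})+H(\bV_2^{-1}\bV')-2H(\bU)\lesssim h.$$
Thus $\|\bV_1\bV_2^{-1}\|\lesssim0$. Inserting $\bV_0^{-1}\bV_0$ in each quotient writes $\bg$ as a product of $2s$ factors, each with the law of $\bV_1\bV_2^{-1}$. Hence
$$I(\bg;\bg\bV)=H(\bg\bV)-H(\bV)\le\|\bg\|\lesssim0.$$
Finally, $\bg\bV$ determines $\chi(\bV)$, so
$$H(\chi'(\bg))\lesssim H(\chi'(\bg)|\bg\bV)=H(\chi'(\bV)|\bg\bV)\le H(\chi'(\bV)|\chi(\bV)).$$
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:mod}]
For achievability we recall the argument of \cite{KP}. Both transmitters apply the same uniformly random matrix over $\mathbb Z_{r^k}$, at rate $R$, and the receiver looks for a typical noise sequence with the observed syndrome. A competitor that agrees with $\bZ$ modulo $r^j$ but not modulo $r^{j+1}$ has the same syndrome with probability $2^{-nR(k-j)/k}$. There are at most $2^{n(H(Z|Z\bmod r^j)+\varepsilon)}$ typical competitors of this kind, for $0\le j<k$. Under \eqref{eq:mod}, every $R>H(Z)$ therefore suffices.

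For the converse, let $\chi_j$ denote reduction modulo $r^j$, and put
$$d_j=H(\chi_j(\bU)|\chi_{j-1}(\bU),\Sigma),\qquad1\le j\le k.$$
Then $d_1+\dots+d_k\approx h$. Fix $j<k$. Let $\bU_2$ be a copy of $\bU$ given $(\Sigma,\chi_{j-1}(\bU))$, and put $\bg=r(\bU-\bU_2)$. Then $\chi_j(\bg)=0$. Also, $\chi_{j+1}(\bg)$ determines $\chi_j(\bU-\bU_2)$, whose entropy given $(\Sigma,\bU_2)$ is $d_j$. Lemma~\ref{lem:word}, with $\chi=\chi_j$ and $\chi'=\chi_{j+1}$, gives $d_j\lesssim d_{j+1}$. Consequently,
\begin{align*}
\frac{k-j}{k}\,h&\lesssim d_{j+1}+\dots+d_k\le H(\bX|A,\chi_j(\bX))\\
&\lesssim I(\bX;\bY|\chi_j(\bX))=n\big[(k-j)\log r-H(Z|Z\bmod r^j)\big].
\end{align*}
The second line uses $H(\bX|A,\bY)\approx0$ and the fact that $A$ is a function of $\bX$. Substituting $h=n(k\log r-H(Z))$ gives \eqref{eq:mod}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:nonab}]
We use the fact, familiar from the theory of group codes \cite{Forney}, that a commutator is supported on the intersection of the supports of its arguments.

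Fix $0<\theta<|G|\min\nu$. Let $T=(T_0,T_1,T_2)$ be an independent random partition of the indices, each index being assigned independently with probabilities $\theta$, $(1-\theta)/2$, and $(1-\theta)/2$. Let $\chi$ be restriction to $T_1\cup T_2$. A sequence with the conditional law of $\bY$ given $\bX$ can be generated from $(T,\chi(\bX))$: use uniform symbols on $T_0$, and noise of law $(\nu-\theta/|G|)/(1-\theta)$ elsewhere. Hence
\begin{equation}\label{eq:erase}
H(\bU|\chi(\bU),\Sigma,T)\le H(\bX|A,\chi(\bX),T)\le H(\bX|A,\bY)\approx0.
\end{equation}

For $j=1,2$, take a copy $\bU_j$ of $\bU$ given $(\Sigma,T)$, and a copy $\bU_j'$ of $\bU_j$ given $(\Sigma,T,(\bU_j)_{T_j})$. Then $\bK_j=\bU_j'\bU_j^{-1}$ is the identity on $T_j$, and $\bK_1,\bK_2$ are independent given $(\Sigma,T)$. The commutator $\bg=\bK_1\bK_2\bK_1^{-1}\bK_2^{-1}$ is the identity on $T_1\cup T_2$. Lemma~\ref{lem:word}, with $\chi'$ the identity map, and \eqref{eq:erase} give $H(\bg|\Sigma,T)\approx0$.

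For fixed $a\in G$, the elements $b$ with a prescribed commutator $aba^{-1}b^{-1}$ form either the empty set or a coset of the centralizer of $a$. Each value of the commutator thus comes from at most $c(G)|G|^2$ pairs, and
\begin{equation}\label{eq:comm}
\sum_{j=1}^2H((\bK_j)_{T_0}|\Sigma,T)\lesssim\theta n\log\big(c(G)|G|^2\big).
\end{equation}
Given $T_j$, each remaining index lies in $T_0$ independently with probability $2\theta/(1+\theta)$. The exact form of Lemma~\ref{lem:shearer} gives
\begin{align*}
H((\bK_j)_{T_0}|\Sigma,T)&\ge H(\bU_{T_0}|\bU_{T_j},\Sigma,T)\ge\frac{2\theta}{1+\theta}H(\bU|\bU_{T_j},\Sigma,T_j)\\
&\gtrsim\frac{2\theta}{1+\theta}\Big(h-\frac{1-\theta}2\,n\log|G|\Big)\ge\theta n\big(\log|G|-2H(Z)\big).
\end{align*}
Comparison with \eqref{eq:comm} yields $4H(Z)\ge\log(1/c(G))$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:dich}]
Assume b. Apply K\"orner--Marton coding to each factor and decode the components of the noise successively. The rate of each transmitter is $\sum_jH(Z_j|Z_1,\dots,Z_{j-1})=H(Z)$.

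Assume a. Choose $\nu$ with one mass above $1/2$. Then $p$ is nonsingular, being diagonally dominant up to a permutation of columns. By Theorem~\ref{th:sym}, $\Gamma$ is transitive on both alphabets. It also acts freely. Indeed, if $\sigma x=x$ for some $x$, then $f(x,\tau y)=f(x,y)$ for all $y$, so $\tau$ and then $\sigma$ are the identity; the same holds for columns. Fix $x_0,y_0$ and identify both alphabets with $G=\Gamma$ through $x=ax_0$ and $y=by_0$. Then $f(x,y)=f(x_0,a^{-1}by_0)$ is a relabeling of $a^{-1}b$.

Since $H(Z)$ can be arbitrarily small, Theorem~\ref{th:nonab} gives $c(G)=1$. So $G$ is abelian.

Suppose that $G$ has a direct factor $\mathbb Z_{r^k}$ with $r$ prime and $k\ge2$. Let $\nu$ be the equal mixture of the uniform laws on $G$ and on $rG$, and let $\chi$ be reduction modulo $rG$. Then $X-\chi(X)-Y$, so
$$H(\bU|\chi(\bU),\Sigma)\le H(\bX|A,\chi(\bX))\le H(\bX|A,\bY)\approx0.$$
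Lemma~\ref{lem:word} with $\bg=r(\bU-\bU')$ gives $H(r\bU|\Sigma)\le H(\bg|\Sigma)\approx0$. Since $H(\bU|\Sigma)\approx H(\bX|A)$, it follows that $H(r\bX|A)\approx0$. Thus $nI(rX;Y)\lesssim I(A;\bY)\approx0$.

But $rX$ determines $X$ modulo the subgroup $G'=rG+\{a:ra=0\}$. This subgroup is proper, as projection onto $\mathbb Z_{r^k}$ shows. Since $Z$ is not uniform modulo $G'$, the variable $rX$ is not independent of $Y$. This contradiction proves b.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:heis}]
Let $*$ denote the coordinatewise product. If linear codes $K_1,K_2,K_3\subseteq\mathbb F_q^n$ satisfy $K_1*K_2\subseteq K_3$, then $\Lambda=K_1\times K_2\times K_3$ is a subgroup of $G^n$. Algebraic-geometry codes have this property, which is well known from secret sharing \cite{CC}. We randomize them so that all three also perform like random linear codes.

\emph{Code construction.} Garcia and Stichtenoth \cite{GS} constructed a tower of function fields over $\mathbb F_q$, each of degree $\sqrt q$ over the preceding one. The genus $g$ tends to infinity, and the number of rational places divided by $g$ tends to $\sqrt q-1$. Take a large member of the tower, with rational places $P_1,\dots,P_n,P_\infty$. For small $\varepsilon>0$, put
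$$k_j=\lfloor n(\rho_j-2\varepsilon)\rfloor,\qquad d_j=k_j+g-1.$$
The hypothesis gives $d_1+d_2\le d_3<n$.

Draw independent uniform divisor classes of degrees $d_1$ and $d_2$, and represent them by divisors $D_1,D_2$ whose supports avoid $P_1,\dots,P_n$. Independently, draw $\lambda_1,\lambda_2$ uniformly from $(\mathbb F_q^\times)^n$. Put
$$D_3=D_1+D_2+(d_3-d_1-d_2)P_\infty,\qquad\lambda_3=\lambda_1*\lambda_2,$$
and, with $\mathcal L(D)$ the Riemann--Roch space,
$$K_j=\{\lambda_j*(u(P_1),\dots,u(P_n)):u\in\mathcal L(D_j)\}.$$
Then $K_1*K_2\subseteq K_3$. Evaluation is injective because $d_j<n$, so $\dim K_j\ge k_j$ by the Riemann--Roch theorem. For each $j$, the class of $D_j$ and the vector $\lambda_j$ are independent and uniform. Lemma~\ref{lem:ag} therefore gives
\begin{equation}\label{eq:ag}
P(v\in K_j)\le O(n)\,q^{k_j-n}\quad\text{for every }v\ne0.
\end{equation}

\emph{Encoding.} The transmitters send the cosets $\Lambda\bX$ and $\Lambda\bY$. Each has rate at most $H(Z)+6\varepsilon\log q+o(1)$.

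\emph{Decoding.} The receiver picks representatives $\bx_0,\by_0$ of the two cosets. Then $\bZ=\bx_0^{-1}(v_1,v_2,v_3)\by_0$ for some $v_j\in K_j$. The first two components are additive, so the receiver knows $\bZ_1+K_1$ and $\bZ_2+K_2$. Once it has decoded $\bZ_1$ and $\bZ_2$, it knows $v_1$ and $v_2$. Since $(0,0,v_3)$ is central, it then knows $\bZ_3+K_3$. At stage $j$, it selects the unique sequence in the coset that is conditionally typical given the earlier components.

\emph{Probability of error.} At stage $j$ there are at most $q^{n(1-\rho_j+\varepsilon)}$ conditionally typical sequences, and the true one is among them except with exponentially small probability. By \eqref{eq:ag}, another one lies in its coset with probability $O(n)q^{-\varepsilon n}$. Some choice of the codes thus has exponentially small error probability.

The available lengths $n$ grow by at most a bounded factor from one member of the tower to the next. A block of any large length $n'$ can therefore be cut into pieces of an available length of order $\sqrt{n'}$, with the remainder sent uncoded. The union bound shows that the error probability vanishes. Hence the cut-set point is in $\cR$.
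\end{IEEEproof}

\appendix[Three Auxiliary Lemmas]

\begin{lemma}\label{lem:sample}
Assume that $\ell$ is a function of $f$. Let $X^1,\dots,X^m,Y^1,\dots,Y^m$ be independent, with the marginal laws of $X$ and $Y$, and let $\Phi=(f(X^j,Y^k))_{j,k}$. Then $\delta_m=H(\bar Y^1|\Phi)$ tends to zero as $m\to\infty$.
\end{lemma}

\begin{IEEEproof}
Choose $\Delta>0$ such that $2\Delta$ is smaller than every marginal probability and every nonzero gap between two marginal probabilities. Call a sample good if the frequency of each symbol is within $\Delta$ of its probability. This happens with probability tending to one.

In a good sample every symbol occurs. Two rows of $\Phi$ are therefore equal exactly when the corresponding symbols are equal, and likewise for columns. If two good samples give the same $\Phi$, matching them entry by entry defines permutations $(\sigma,\tau)$ that preserve $f$. These permutations also match the frequencies, so they preserve the marginal probabilities. Since $\ell$ is a function of $f$, they preserve $p$. Thus, on good samples, $\Phi$ determines $\bar Y^1$, and Fano's inequality completes the proof.
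\end{IEEEproof}

The next lemma is Shearer's inequality, with an allowance for weak dependence.

\begin{lemma}\label{lem:shearer}
Let $S$ contain each index independently with a fixed probability $\theta>0$, and let $\bO$ be a sequence over a fixed finite alphabet. If $I(S;\bO,V)=o(n)$, then $H(\bO_S|V,S)\gtrsim\theta H(\bO|V)$. There is no error term if $S$ is independent of $(\bO,V)$.
\end{lemma}

\begin{IEEEproof}
Let $S_i$ be the indicator of $i\in S$. Put $U_i=(V,S_1^{i-1},O_1^{i-1})$ and $\varepsilon_i=I(S_i;U_i,O_i)$. Then $\sum_i\varepsilon_i\le I(S;\bO,V)$. The chain rule gives
$$H(\bO_S|V,S)\ge H(\bO_S,S|V)-H(S)\ge\sum_i\big[\theta H(O_i|U_i,S_i=1)-\varepsilon_i\big].$$
By Pinsker's inequality, conditioning on $S_i=1$ changes the law of $(U_i,O_i)$ by at most $\sqrt{\varepsilon_i/\theta}$ in total variation. Conditional entropy is uniformly continuous in this distance, with a modulus depending only on the alphabet of $O_i$. The right side is therefore at least $\theta\sum_iH(O_i|U_i)-o(n)$. Finally,
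$$\sum_iH(O_i|U_i)\ge H(\bO|V,S)\ge H(\bO|V)-I(S;\bO,V).$$
All error terms vanish under independence.
\end{IEEEproof}

The last lemma averages over divisor classes, an idea that goes back to Vl\u{a}du\c{t} \cite{Vla}.

\begin{lemma}\label{lem:ag}
Consider a function field over $\mathbb F_q$, $q\ge4$, with $n\ge2$ distinct rational places $P_1,\dots,P_n$ and genus $g\le n$. Let $D$ have support disjoint from these places and a uniformly distributed class of degree $d<n$. Let $\lambda$ be independent and uniform on $(\mathbb F_q^\times)^n$. Then the code $K=\{\lambda*(u(P_i))_i:u\in\mathcal L(D)\}$ satisfies
$$P(v\in K)\le O(n)\,q^{d+1-g-n}\quad\text{for every }v\ne0,$$
with an absolute implied constant.
\end{lemma}

\begin{IEEEproof}
Let $T$ be the support of $v$, let $w=|T|$, and put $b=d-n+w$. Consider the functions $u\in\mathcal L(D)$ whose evaluation vector has support exactly $T$. The map
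$$u\mapsto\operatorname{div}(u)+D-\sum_{i\notin T}P_i$$
sends them $(q-1)$-to-one onto the effective divisors in the class of $D-\sum_{i\notin T}P_i$ that avoid every $P_i$ with $i\in T$. Each such $u$ yields $v$ with probability $(q-1)^{-w}$ over $\lambda$. Let $h_0$ be the class number, and let $a_b$ count all effective divisors of degree $b$ that avoid these $w$ places. Then
$$P(v\in K)\le(q-1)^{1-w}\,a_b/h_0.$$
We may assume $b\ge0$, since otherwise $a_b=0$.

The Euler product of the zeta function, its functional equation, and the Hasse--Weil theorem \cite[Ch.~5]{Sti} give, for $0<s<1/q$,
$$\sum_{j\ge0}a_js^j=\frac{(1-s)^wL(s)}{(1-s)(1-qs)},\qquad L(s)=\prod_{i=1}^{2g}(1-\alpha_is),$$
where $|\alpha_i|=\sqrt q$ and $L(1/q)=h_0q^{-g}$. Take $s=(1-1/n)/q$. Then
$$s^{-b}\le4q^b,\qquad(1-s)^w\le3(1-1/q)^w,\qquad\frac1{(1-s)(1-qs)}\le2n.$$
Moreover, $|1-\alpha_is|\le(1+1/n)|1-\alpha_i/q|$, so $L(s)\le8h_0q^{-g}$. All coefficients $a_j$ are nonnegative, and hence
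$$a_b\le192\,n\,h_0\,q^{b-g}(1-1/q)^w.$$
Substitution gives $P(v\in K)\le192\,n\,q^{d+1-g-n}$.
\end{IEEEproof}

\end{document}
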